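# The Trotter error for Coulomb systems is of order 3/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Coulomb Hamiltonians, the best known error bound for Lie–Trotter and Strang splitting with step τ is O(τ^{1/4}). This exponent has been described as optimal, but a lower bound at a fixed final time has remained open. We show that the true exponent is 3/4. For any number of particles, any initial state in the domain of the Hamiltonian and any product formula with real coefficients, we prove an O(τ^{3/4}) bound that is polynomial in the particle number, and we compute the exact leading constant. The constant is positive for generic data, so no product formula does better. Filtering the potential restores first order precisely when it cancels the step-size resonances.

## 1. Introduction

### 1.1 Previous results

Product formulas approximate $e^{-iT(-\Delta+V)}$ by alternating kinetic and potential flows over $n$ steps of length $\tau=T/n$. For Coulomb potentials the following is known.

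- Burgarth, Facchi, Hahn, Johnsson and Yuasa [2] proved an $O(\tau^{1/4})$ bound for the hydrogen ground state. Their computations suggested that it is sharp.
- Becker, Galke, Salzmann and van Luijk [3] obtained every exponent below $1/4$ for general one-body data.
- Fang, Wu and Soffer [4] proved the bound $CN^{9/2}T\tau^{1/4}\|\psi_0\|_{H^2}$ for Lie–Trotter splitting with $N$ particles. Citing [2], they describe the exponent as optimal.
- Fang and Wu [5] proved the same bound for Strang splitting, and the exponent $1/2$ for spatially antisymmetric $H^2$ data. They also showed that the one-step exponent $5/4$ is sharp, and state that "a fixed-time many-step lower bound, as the number of steps tends to infinity, remains open."

We determine the fixed-time error asymptotically. The expected lower bound of order $\tau^{1/4}$ is false.

In related work, first order is known in dimensions at most three for a different, non-unitary method, the filtered exponential Euler scheme [7]. Fourier truncation of a rough potential is combined with splitting in [8]. For smooth potentials, Bal [6] studies ionization by splitting schemes through step-size resonances.

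### 1.2 Setting

On $L^2(\mathbb R^{3N})$ let
$$H=-\Delta+V,\qquad V=\sum_a c_a\,v(y_a),\qquad v(y)=\frac1{|y|},\qquad c_a\in\mathbb R .$$
The sum runs over finitely many distinct *channels*. A channel is one of the following:

- a pair of particles, with $y_a=(x_i-x_k)/\sqrt2$, $i<k$, and $I_a=\{i,k\}$;
- a particle and a fixed nucleus at $R\in\mathbb R^3$, with $y_a=x_i-R$ and $I_a=\{i\}$.

Let $z_a$ consist of the positions of the particles outside $I_a$ and, for a pair, of $(x_i+x_k)/\sqrt2$. Then $\Delta=\Delta_{y_a}+\Delta_{z_a}$. For $u\in H^2$, let $\gamma_au=u|_{y_a=0}\in L^2(dz_a)$. When $N=1$, this space is $\mathbb C$.

Write $b\sim a$ if $I_a\cap I_b\neq\emptyset$. For $\psi_0\in H^2$, put $\psi(t)=e^{-itH}\psi_0$ and $\bar V=\sum_a|c_a|v(y_a)$. Define
$$Z=\sum_a|c_a|,\qquad B=\max_a\sum_{b\sim a}|c_b|,\qquad M=\sup_{t\in\mathbb R}\big(\|\psi(t)\|_{H^2}+\|\bar V\psi(t)\|\big),$$
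where $\|u\|_{H^2}^2=\|u\|^2+\|\Delta u\|^2$. Section 2 shows that, with an absolute constant,
$$M\le C(1+NB^2)\|\psi_0\|_{H^2}.\tag{1.1}$$

Let $\mathcal S_+$ be the space of smooth functions on $[0,\infty)$ that decay rapidly together with all their derivatives. A *filter* is either $\chi\equiv1$ or a real $\chi\in\mathcal S_+$ with $\chi(0)=1$. Set
$$v_\tau=\chi(-\tau\Delta)v,\qquad V_\tau=\sum_ac_av_\tau(y_a).$$
The choice $\chi\equiv1$ gives the unmodified Coulomb potential.

A *product formula* is given by real numbers $\alpha_0,\dots,\alpha_{s-1}$ and $\beta_0,\dots,\beta_{s-1}$ with $\sum\alpha_j=\sum\beta_j=1$. Its step is
$$S=U_{s-1}W_{s-1}\cdots U_0W_0,\qquad U_j=e^{i\beta_j\tau\Delta},\qquad W_j=e^{-i\alpha_j\tau V_\tau}.$$
This includes both orderings of Lie–Trotter and Strang splitting, and all Suzuki formulas. Extend the coefficients $s$-periodically, and put
$$\sigma_j=\sum_{k<j}\beta_k,\qquad \widehat\alpha(\lambda)=\sum_{j<s}\alpha_je^{i\sigma_j\lambda}.$$

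### 1.3 Results

Throughout, $0<\tau\le1$, $T=n\tau$ and $\psi_0\in H^2$. Constants $C$, and those implicit in $\lesssim$, depend only on the product formula and the filter.

**Theorem 1 (upper bound).**
$$\|S^n\psi_0-\psi(T)\|\le C(1+Z)(1+B)(1+T)\,M\,\tau^{3/4}.$$
If $c_a\gamma_a\psi(t)=0$ for all $a$ and $t$, then $\tau^{3/4}$ can be replaced by $\tau^{5/6}$.

**Theorem 2 (exact asymptotics).** Fix $T>0$ and let $\tau=T/n$. Then
$$\lim_{n\to\infty}\frac{\|S^n\psi_0-\psi(T)\|^2}{\tau^{3/2}}=\kappa\sum_ac_a^2\int_0^T\|\gamma_a\psi(t)\|^2\,dt,$$
where
$$\kappa=\sqrt{\frac8\pi}\;\sum_{\ell=1}^\infty\frac{|\chi(2\pi\ell)\,\widehat\alpha(2\pi\ell)|^2}{\ell^{3/2}}.$$

**Theorem 3 (filters).** If $\chi\in\mathcal S_+$ and $\kappa=0$, then
$$\|S^n\psi_0-\psi(T)\|\le C(1+Z)^2(1+T)\,M\,\tau .$$
For example, $\chi(\lambda)=e^{-\lambda}\sin(\lambda/2)/(\lambda/2)$ gives $\kappa=0$ for every product formula.

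These theorems have three consequences.

*An order barrier.* Let $\chi\equiv1$. By Dirichlet's approximation theorem, some $\ell\ge1$ brings all $\ell\sigma_j$ as close to integers as we wish. Then $\widehat\alpha(2\pi\ell)$ is close to $1$, so $\kappa>0$. Hence every product formula has order exactly $3/4$ whenever $c_a\gamma_a\psi_0\ne0$ for some $a$. For $V\neq0$, these data form an open dense subset of $H^2$.

*Hydrogen.* For unfiltered Lie–Trotter and Strang splitting, $\kappa=\sqrt{8/\pi}\,\zeta(3/2)$. Consider the ground state $\pi^{-1/2}e^{-|x|}$ of $-\frac12\Delta-|x|^{-1}$. Theorem 2, applied with coupling $-2$, step $\tau/2$ and time $T/2$, gives
$$\text{error}\sim\frac{\sqrt{2\zeta(3/2)}}{\pi^{3/4}}\;T^{5/4}n^{-3/4}\approx0.969\,T^{5/4}n^{-3/4}.$$
This is consistent with the upper bounds and one-step asymptotics in [2–5]. It shows that the slope $1/4$ seen in spatially truncated computations is not the asymptotic rate of the continuum problem. We do not analyse spatial discretizations.

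*Particle number.* In the model of [4,5], $Z=O(N^2)$ and $B=O(N)$. Theorem 1 and (1.1) give the bound $O(N^6(1+T)\tau^{3/4}\|\psi_0\|_{H^2})$. For fixed $T$ and $\|\psi_0\|_{H^2}$, the number of steps sufficient for error $\varepsilon$ falls from $O(N^{18}\varepsilon^{-4})$ to $O(N^8\varepsilon^{-4/3})$. With a filter as in Theorem 3, it is $O(N^7\varepsilon^{-1})$.

### 1.4 Method

We follow the strategy that Hochbruck and Merk [1] use for a classical particle in a strong magnetic field, which has its roots in [9,10]. One isolates the leading term of the defect and inserts it into the discrete variation-of-constants formula. The resulting oscillatory sum cancels except at resonant frequencies, and summation by parts yields conditions on the filters.

In [1] there is a single fast frequency. Here the frequencies fill $[0,\infty)$, so every step size meets the resonances $2\pi\ell/\tau$. Dispersion replaces the nonresonance condition. It makes the $n$ local errors of size $\tau^{5/4}$ almost orthogonal, so that their sum has size $\sqrt n\,\tau^{5/4}=\sqrt T\,\tau^{3/4}$.

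## 2. Preliminaries

Put $h=\sqrt\tau$, $J=ns$, $t_j=\sigma_j\tau$ and $\psi_j=\psi(t_j)$, so that $t_J=T$. Since $\sigma_{j+s}=\sigma_j+1$, we have:

**(K)** Each half-open unit interval contains $\sigma_j$ for at most $s$ indices $j$. If $\sigma_j\ne\sigma_k$, then $|\sigma_j-\sigma_k|\gtrsim1$. If $\sigma_j=\sigma_k$, then $|j-k|\lesssim1$.

Let $\|\cdot\|_{p,a}$ be the norm of $L^p(dy_a;L^2(dz_a))$. Define
$$[f]_a=\|f\|+h^{-3/2}\|f\|_{1,a},\qquad \omega(y)=(|y|+h)^{-1},\qquad\omega_a=\omega(y_a).$$
These norms are preserved by unitaries acting on $z_a$ alone, and by multiplication by any function of modulus one.

Hardy's inequality in $y_a$ gives
$$\|v(y_a)u\|+\|v(y_a)\nabla_{y_a}u\|\lesssim\|u\|_{H^2}.\tag{2.1}$$
Fourier inversion in $y_a$ and Cauchy–Schwarz give
$$\|u\|_{\infty,a}\lesssim\|u\|_{H^2},\qquad\|u(y,\cdot)-\gamma_au\|_{L^2(dz_a)}\lesssim|y|^{1/4}\|u\|_{H^2}.\tag{2.2}$$

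**Proof of (1.1).** Assign each channel to one of its particles and apply Hardy's inequality in that particle's position:
$$\|\bar Vu\|\le2\sqrt2B\sum_i\|\nabla_{x_i}u\|\le2\sqrt{2N}\,B\|\nabla u\|\le\tfrac12\|\Delta u\|+4NB^2\|u\|.$$
Thus $H$ is self-adjoint on $H^2$, and $\psi$ is continuous into $H^2$. Moreover, $\|\Delta\psi(t)\|\le2\|H\psi_0\|+8NB^2\|\psi_0\|$. This gives (1.1). ∎

We also have $\|\psi(t)-\psi(t')\|\le M|t-t'|$.

**Smoothed Coulomb potentials.** For $g\in\mathcal S_+$, the function $g(-\Delta)v$ is the convolution of $v$ with a Schwartz function. Since $|\nabla v|=|y|^{-2}$, scaling gives, for $t>0$,
$$|g(-t\Delta)v|\le C_g(|y|+\sqrt t)^{-1},\qquad|\nabla g(-t\Delta)v|\le C_g(|y|+\sqrt t)^{-2}.\tag{2.3}$$
The constants are uniform on bounded subsets of $\mathcal S_+$.

**A product rule.** For $F=F(y_a)$ and $u\in H^2$,
$$e^{\zeta\Delta}(Fu)=(e^{\zeta\Delta}F)(e^{\zeta\Delta}u)+2\zeta\int_0^1e^{(1-\theta)\zeta\Delta}\big(\nabla e^{\theta\zeta\Delta}F\cdot\nabla_{y_a}e^{\theta\zeta\Delta}u\big)\,d\theta.\tag{2.4}$$
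We use this in two cases: $F=v$ with $\operatorname{Re}\zeta>0$, and $F=g(-\tau\Delta)v$ with $g\in\mathcal S_+$ and $\zeta$ imaginary.

To prove it, differentiate $e^{(1-\theta)\zeta\Delta}\big((e^{\theta\zeta\Delta}F)(e^{\theta\zeta\Delta}u)\big)$ in $\theta$. This is legitimate because $e^{\theta\zeta\Delta}F$ has bounded derivatives of all orders for $\theta>0$. When $F=v$, continuity in $L^2$ at $\theta=0$ follows from (2.1), (2.3) and dominated convergence.

**Discrete variation of constants.** For a sequence $f=(f_j)_{0\le j<J}$, define $\mathcal Df=e_J$, where
$$e_0=0,\qquad e_{j+1}=U_j(W_je_j+f_j).$$
Unitarity and telescoping give, for any sequence $(\varphi_j)$,
$$\|\mathcal Df\|\le\sum_j\|f_j\|,\tag{2.5}$$
$$\mathcal D\big(W_j\varphi_j-U_j^{-1}\varphi_{j+1}\big)_j=S^n\varphi_0-\varphi_J.\tag{2.6}$$

## 3. The leading term of the defect

Let $d_j=\sum_{k<j}(\alpha_k-\beta_k)$, an $s$-periodic sequence. We compare the scheme with
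$$\varphi_j=e^{\tau\Delta}(\psi_j-id_j\tau V\psi_j).$$
The heat operator is used only in the analysis. Since $\|\tau\Delta e^{\tau\Delta}\|\le1$,
$$\|\varphi_j-\psi_j\|\lesssim\tau M,\qquad\|\varphi_j\|_{H^2}\lesssim M.\tag{3.1}$$
Define the defect $\delta_j=W_j\varphi_j-U_j^{-1}\varphi_{j+1}$. By (2.6),
$$\|S^n\psi_0-\psi(T)-\mathcal D\delta\|\lesssim\tau M.\tag{3.2}$$

Duhamel's formula gives
$$\delta_j=(W_j-1)\varphi_j+i\tau\int e^{(1-i\sigma)\tau\Delta}\,V\psi(t_j+\sigma\tau)\,dm_j(\sigma),\tag{3.3}$$
where the signed measure $m_j$ is defined by
$$\int F\,dm_j=\int_0^{\beta_j}F(\sigma)\,d\sigma+d_{j+1}F(\beta_j)-d_jF(0).$$
Its total mass is $\alpha_j$. Put
$$\mu_j(\lambda)=e^{-\lambda}\int e^{i\sigma\lambda}dm_j(\sigma)-\alpha_j\chi(\lambda),\qquad q_j=i\mu_j(-\Delta)v.$$
For a function $q$ on $\mathbb R^3$, write $q^h(y)=h\,q(y/h)$. Then $q_j^h=i\tau\mu_j(-\tau\Delta)v$.

The unitary Fourier transform of $v$ is $\sqrt{2/\pi}\,|\xi|^{-2}$, and $\mu_j(0)=0$. So $q_j$ is a Schwartz function if $\chi\in\mathcal S_+$. If $\chi\equiv1$, it differs from a Schwartz function by a multiple of $(1-e^\Delta)v=\operatorname{erfc}(|y|/2)/|y|$. In both cases,
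$$(1+|y|)\,q_j\in L^1\cap L^2.\tag{3.4}$$

**Lemma 4.** We can write
$$\delta_j=\sum_ac_a\big(q_j^h(y_a)\psi_j+\tau^2\omega_ag_j^a+r_j^a\big),\qquad\|g_j^a\|\lesssim M.$$
If $\chi\in\mathcal S_+$, then $r_j^a=0$. If $\chi\equiv1$, then $r_j^a$ is supported in $\{|y_a|\le h\}$ and $\|r_j^a\|\lesssim\tau^{4/3}M$.

*Proof.* Let $\zeta=(1-i\sigma)\tau$ with $|\sigma|\le\max|\beta_j|$. For $0<\theta\le1$, the kernel of $e^{\theta\zeta\Delta_{y_a}}$ is bounded by $C(\theta\tau)^{-3/2}e^{-c|y-y'|^2/(\theta\tau)}$. Also $\omega(y')/\omega(y)\le1+|y-y'|/h$, and $e^{\theta\zeta\Delta_{z_a}}$ is a contraction. By Young's inequality, $\omega_a^{-1}e^{\theta\zeta\Delta}\omega_a$ is therefore uniformly bounded on $L^2$.

By (2.3),
$$|e^{\zeta\Delta}v|\lesssim\omega,\qquad|\nabla e^{\theta\zeta\Delta}v|\lesssim\theta^{-1/2}\omega v.$$
Apply (2.4) with $u=\psi(t_j+\sigma\tau)$. Using these bounds, (2.1) and $\|e^{\zeta\Delta}u-\psi_j\|\lesssim\tau M$, we get
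$$e^{\zeta\Delta}\big(v(y_a)u\big)=(e^{\zeta\Delta}v)(y_a)\,\psi_j+\tau\omega_ag,\qquad\|g\|\lesssim M.\tag{3.5}$$

Next,
$$(W_j-1)\varphi_j=-i\alpha_j\tau V_\tau(\psi_j+\varepsilon_j),\qquad\varepsilon_j=\int_0^1e^{-i\theta\alpha_j\tau V_\tau}\varphi_j\,d\theta-\psi_j.$$
Since $|V_\tau|\lesssim\bar V$, (3.1) and (2.2) give $\|\varepsilon_j\|\lesssim\tau M$ and $\|\varepsilon_j\|_{\infty,a}\lesssim M$.

Insert this and (3.5) into (3.3). The leading terms add up to $\sum_ac_aq_j^h(y_a)\psi_j$. It remains to treat $-i\alpha_j\tau v_\tau(y_a)\varepsilon_j$.

If $\chi\in\mathcal S_+$, then $|v_\tau|\lesssim\omega$, so this term has the form $\tau^2\omega_ag$ with $\|g\|\lesssim M$. If $\chi\equiv1$, the same holds on $\{|y_a|>h\}$. Call the rest $r_j^a$. Splitting at $|y_a|=\tau^{2/3}$ gives
$$\|r_j^a\|\lesssim\tau\big(\tau^{1/3}\|\varepsilon_j\|_{\infty,a}+\tau^{-2/3}\|\varepsilon_j\|\big)\lesssim\tau^{4/3}M.\qquad∎$$

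## 4. Cancellation between steps

Fix a channel $a$. Put $\Delta'=\sum_{i\in I_a}\Delta_{x_i}$ and $\Delta''=\Delta-\Delta'$. Part (i) of the next lemma is a form of an estimate of Iorio and O'Carroll [11].

**Lemma 5.**

(i) Let $b\sim a$ be any channel, whether or not it occurs in $V$. For $t\ne0$,
$$\|e^{it\Delta'}f\|_{\infty,b}\lesssim|t|^{-3/2}\|f\|_{1,a}.$$

(ii) For every finite index set $\mathcal J$,
$$\Big\|\sum_{j\in\mathcal J}e^{-it_j\Delta_{y_a}}F_j\Big\|\lesssim|\mathcal J|^{1/2}\max_j[F_j]_a.$$
The same holds with $\Delta'$ in place of $\Delta_{y_a}$.

*Proof.* The kernel of $e^{it\Delta_{y_a}}$ has modulus $(4\pi|t|)^{-3/2}$, and $e^{it\Delta'}$ differs from this operator by a unitary acting on $z_a$. This proves (i) for $b=a$.

It also bounds the inner product of the $j$th and $k$th terms in (ii) by
$$C(1+|\sigma_j-\sigma_k|)^{-3/2}[F_j]_a[F_k]_a,$$
where we use Cauchy–Schwarz if $|\sigma_j-\sigma_k|\le1$. Summing with (K) proves (ii).

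Now let $b\ne a$, so that $I_a\cap I_b=\{i\}$. If $I_a$ contains a second particle, its free flow acts on $z_b$ alone and preserves $\|\cdot\|_{\infty,b}$. So it suffices to treat $e^{it\Delta_{x_i}}$.

Write $f=G(y_a)u$ with $G(y)=\|f(y,\cdot)\|^{1/2}$, so that $\|G\|_2\|u\|=\|f\|_{1,a}$. Freeze all particles except $i$. For $F\in L^2(\mathbb R^3)$,
$$\|F(y_b)e^{it\Delta_{x_i}}f\|_{L^2(dx_i)}\lesssim|t|^{-3/2}\|F\|_2\|f\|_{L^1(dx_i)}\lesssim|t|^{-3/2}\|F\|_2\|G\|_2\|u\|_{L^2(dx_i)}.$$
Take the $L^2$ norm in the frozen variables, and then the supremum over $\|F\|_2=1$. ∎

**Comparison waves.** Lemma 5 says nothing about channels disjoint from $a$. We therefore keep those interactions in the comparison dynamics. Let
$$W_k^a=\exp\Big(-i\alpha_k\tau\sum_{b\not\sim a}c_bv_\tau(y_b)\Big),\qquad
W_{k,j}=\begin{cases}W_k&\text{if }\sigma_k=\sigma_j,\\ W_k^a&\text{otherwise.}\end{cases}$$
Given a sequence $f$ with $A=\max_j[f_j]_a<\infty$, define
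$$w_{j+1,j}=U_jf_j,\qquad w_{k+1,j}=U_kW_{k,j}w_{k,j}\quad(k>j),$$
and
$$w_k=\sum_{j<k}w_{k,j},\qquad w_k^*=\sum_{j<k,\ \sigma_j\ne\sigma_k}w_{k,j}.$$

The operator $W_{k,j}$ commutes with $e^{i(t_k-t_j)\Delta'}$. Indeed, either that flow is the identity, or $W_{k,j}$ does not involve the particles in $I_a$. By induction,
$$w_{k,j}=e^{i(t_k-t_j)\Delta'}F_{k,j},\qquad[F_{k,j}]_a=[f_j]_a,\tag{4.1}$$
since $F_{k,j}$ arises from $f_j$ through flows of $\Delta''$ and multipliers of modulus one.

Let $b\sim a$. Lemma 5, (4.1) and (K) give
$$\|w_J\|\lesssim\sqrt n\,A,\qquad\|w_k^*\|_{\infty,b}\lesssim h^{-3/2}A.\tag{4.2}$$
For $K\ge1$ we also have
$$\|1_{|y_b|\le Kh}\,w_k\|+\|1_{|y_b|\le Kh}\,w_k^*\|\lesssim K^{3/4}A.\tag{4.3}$$
To see this, split each sum at $|\sigma_k-\sigma_j|=L:=K^{3/2}$. There are $O(L)$ near terms, and by Lemma 5(ii) their sum has norm $O(L^{1/2}A)$. By Lemma 5(i), the far terms have total $\|\cdot\|_{\infty,b}$ norm $O(h^{-3/2}L^{-1/2}A)$. On $\{|y_b|\le Kh\}$ they therefore contribute $O(K^{3/2}L^{-1/2}A)$. This proves (4.3).

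Sum (4.3) over dyadic shells, and use (4.2) on $\{|y_b|\le h\}$. This gives
$$\|1_{|y_b|>Kh}\,v(y_b)w_k^*\|\lesssim h^{-1}K^{-1/4}A,\qquad\|v(y_b)w_k^*\|\lesssim h^{-1}A.\tag{4.4}$$

**Proposition 6.** With $A=\max_j[f_j]_a$,
$$\|\mathcal Df\|\lesssim(1+B\sqrt T)\sqrt n\,A,\tag{4.5}$$
$$\|\mathcal Df-w_J\|\le C_{B,T}\,h^{1/7}\sqrt n\,A.\tag{4.6}$$

*Proof.* Put $p_k=(W_k-W_k^a)w_k^*$. The definitions give $w_{k+1}=U_k(W_kw_k+f_k-p_k)$, so
$$\mathcal Df-w_J=\mathcal Dp.$$
Since $|W_k-W_k^a|\lesssim\tau\sum_{b\sim a}|c_b|v(y_b)$, we can write
$$p_k=\sum_{b\sim a}|c_b|\,p_k^b,\qquad|p_k^b|\lesssim\tau v(y_b)|w_k^*|.$$
By (4.4), $\|p_k^b\|\lesssim hA$. So (2.5) gives $\|\mathcal Dp\|\lesssim BnhA=B\sqrt T\sqrt n\,A$. Together with (4.2), this proves (4.5) for every channel.

For (4.6), split $p_k^b$ at $|y_b|=Kh$. By (4.4) the outer part has norm $O(hK^{-1/4}A)$, and we apply (2.5) to it. By Cauchy–Schwarz the inner part has $[\,\cdot\,]_b$ norm $O(hK^{3/2}A)$, and we apply (4.5) in channel $b$. Thus
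$$\|\mathcal Dp\|\lesssim B\big(\sqrt T\,K^{-1/4}+(1+B\sqrt T)\,hK^{3/2}\big)\sqrt n\,A.$$
Take $K=h^{-4/7}$. ∎

**Proof of Theorem 1.** In the coordinates $(y_a,z_a)$, define
$$f_j^a=q_j^h\otimes\gamma_a\psi_j.$$
By (2.2) and (3.4),
$$[f_j^a]_a\lesssim h^{5/2}M,\qquad[q_j^h(y_a)\psi_j-f_j^a]_a\lesssim h^{11/4}M\le h^{8/3}M.$$
The support of $r_j^a$ gives $[r_j^a]_a\lesssim\|r_j^a\|\lesssim h^{8/3}M$.

Split $\tau^2\omega_ag_j^a$ at $|y_a|=h^{1/3}$. We have $\omega\le h^{-1}$ and $\|\omega\|_{L^2(|y|\le h^{1/3})}\lesssim h^{1/6}$. So the inner part has $[\,\cdot\,]_a$ norm at most
$$Ch^4\big(h^{-1}+h^{-3/2}h^{1/6}\big)M\lesssim h^{8/3}M.$$
The outer part has $L^2$ norm $O(h^{11/3}M)$.

Apply (2.5) to the outer part and (4.5) to the other remainders. Since $\sqrt n=\sqrt T/h$, Lemma 4 and (3.2) give
$$\Big\|S^n\psi_0-\psi(T)-\sum_ac_a\mathcal Df^a\Big\|\lesssim(1+Z)(1+B)(1+T)\,M\,h^{5/3}.\tag{4.7}$$
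Finally, (4.5) gives $\|\mathcal Df^a\|\lesssim(1+B\sqrt T)\sqrt T\,Mh^{3/2}$. This proves the first assertion. Under the hypothesis of the second, the sum in (4.7) vanishes. ∎

## 5. Proof of Theorem 2

In this section $H$, $\psi_0$ and $T$ are fixed, and $h\to0$. Let $w^a$ be the comparison wave $w_J$ built from $f^a$. By (4.6) and (4.7),
$$S^n\psi_0-\psi(T)=\sum_ac_aw^a+o(h^{3/2})\quad\text{in }L^2.\tag{5.1}$$

### Step 1: an explicit formula for $w^a$

On $L^2(dz_a)$ let
$$H_a=-\Delta_{z_a}+\sum_{b\not\sim a}c_bv(y_b),\qquad\eta^a(t)=e^{-i(T-t)H_a}\gamma_a\psi(t).$$
The function $\eta^a$ is continuous. The operator $H_a$ is a Hamiltonian of our class with $N-1$ particles, and is zero if $N=1$. Let $S_a$ be its product formula. By Theorem 1, density and unitarity,
$$\max_{0\le m\le n}\|(S_a^m-e^{-im\tau H_a})\eta\|\to0,\tag{5.2}$$
uniformly for $\eta$ in compact subsets of $L^2(dz_a)$.

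As in (4.1), we have $w_{J,j}=e^{i(T-t_j)\Delta_{y_a}}G_j$. Here $G_j$ is obtained from $f_j^a$ by applying first $e^{i\beta_j\tau\Delta_{z_a}}$, and then $e^{i\beta_k\tau\Delta_{z_a}}W_{k,j}$ for $k=j+1,\dots,J-1$.

Each of the operators $e^{i\beta_k\tau\Delta_{z_a}}$, $W_k$ and $W_k^a$ is an isometry for $[\,\cdot\,]_a$. Each changes $q_j^h\otimes\eta$ by $o(h^{5/2})$ in that norm, uniformly for $\eta$ in compact sets. For the free flow this is strong continuity. For the other two, substitute $y_a=hY$. If $b\ne a$, then $y_b$ is nonzero at almost every point of $\{y_a=0\}$. Hence $\tau\bar V(hY,z_a)\to0$ for $Y\neq0$ and almost every $z_a$. Dominated convergence and (3.4) give the claim for each $\eta$, and the isometry property makes it uniform on compact sets.

By (K), for each $j$ there is an integer $m'$ with $j<m's\le J$ and $m's-j\lesssim1$, such that $\sigma_k\ne\sigma_j$ for $m's\le k<J$. By the previous paragraph, the boundedly many factors with index below $m's$ can be dropped from $G_j$. The remaining factors form $S_a^{n-m'}$. Write $j=ms+k$ with $0\le k<s$. Then (5.2) and continuity give
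$$[G_j-q_k^h\otimes\eta^a(m\tau)]_a=o(h^{5/2}),$$
uniformly in $j$.

By Lemma 5(ii), it follows that $w^a=\widetilde w^a+o(h^{3/2})$, where
$$\widetilde w^a=\sum_{m=0}^{n-1}\big(e^{i(n-m)\tau\Delta}q^h\big)\otimes\eta^a(m\tau),\qquad q=\sum_{k<s}e^{-i\sigma_k\Delta}q_k.\tag{5.3}$$

We have $q=i\mu(-\Delta)v$ with $\mu(\lambda)=\sum_{k<s}e^{i\sigma_k\lambda}\mu_k(\lambda)$. In this sum the point masses of the $m_k$ telescope, because $d_0=d_s=0$. Therefore
$$\mu(\lambda)=e^{-\lambda}\int_0^1e^{i\sigma\lambda}d\sigma-\chi(\lambda)\widehat\alpha(\lambda).$$
In particular,
$$\mu(0)=0,\qquad\mu(2\pi\ell)=-\chi(2\pi\ell)\,\widehat\alpha(2\pi\ell)\quad(\ell\ge1).\tag{5.4}$$

### Step 2: the norm in one channel

Let $Q_l=\langle e^{il\Delta}q,q\rangle$ for $l\in\mathbb Z$. Each $q_k$ lies in $L^1\cap L^2$, so $|Q_l|\lesssim(1+|l|)^{-3/2}$. By scaling,
$$h^{-3}\|\widetilde w^a\|^2=\sum_lQ_l\;\tau\!\!\sum_{\substack{0\le m<n\\0\le m+l<n}}\!\!\big\langle\eta^a(m\tau),\eta^a((m+l)\tau)\big\rangle.$$
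The Riemann sums are uniformly bounded, and for fixed $l$ they tend to $\int_0^T\|\eta^a\|^2dt$. By dominated convergence,
$$h^{-3}\|\widetilde w^a\|^2\to\Big(\sum_lQ_l\Big)\int_0^T\|\eta^a(t)\|^2dt.\tag{5.5}$$

Polar coordinates in Fourier space give
$$Q_l=\int_0^\infty e^{-il\lambda}\rho(\lambda)\,d\lambda,\qquad\rho(\lambda)=4|\mu(\lambda)|^2\lambda^{-3/2}.$$
Extend $\rho$ by zero to $\lambda\le0$. It is continuous because $\mu(\lambda)=O(\lambda)$, and it is $O(\lambda^{-3/2})$ at infinity. So its $2\pi$-periodization is continuous, and the Fourier coefficients $Q_l/2\pi$ of the periodization are summable. Evaluating the Fourier series at zero and using (5.4), we obtain
$$\sum_lQ_l=2\pi\sum_{\ell\ge1}\rho(2\pi\ell)=\kappa.\tag{5.6}$$

### Step 3: distinct channels are asymptotically orthogonal

Let $a\ne b$. We show that $\langle\widetilde w^a,\widetilde w^b\rangle=o(h^3)$.

Suppose first that $I_a=I_b$. Then the channels involve the same particle and two different nuclei, so $z_a=z_b$ and $y_b=y_a+d$ with $d\ne0$. Repeat Step 2 with $Q_l$ replaced by $\langle e^{il\Delta}q,q(\cdot+d/h)\rangle$. These numbers obey the same summable bound and tend to zero for each $l$. The claim follows.

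Otherwise, after exchanging $a$ and $b$ if necessary, there is a particle $i\in I_a\setminus I_b$. Let $\Pi=1_{|x_i|\le r}$ with $r\ge1$. Apply (4.3) to the channel with coordinate $x_i$, taking $K=r/h$. This gives $\|\Pi w^a\|=O(r^{3/4}h^{7/4})$, so $\|\Pi\widetilde w^a\|=o(h^{3/2})$.

Since $x_i$ is one of the variables $z_b$, Step 2 also applies with $(1-\Pi)\eta^b$ in place of $\eta^b$:
$$h^{-3}\|(1-\Pi)\widetilde w^b\|^2\to\kappa\int_0^T\|(1-\Pi)\eta^b(t)\|^2dt.$$
This limit tends to zero as $r\to\infty$. The claim now follows from
$$|\langle\widetilde w^a,\widetilde w^b\rangle|\le\|\Pi\widetilde w^a\|\,\|\widetilde w^b\|+\|\widetilde w^a\|\,\|(1-\Pi)\widetilde w^b\|,$$
by letting first $h\to0$ and then $r\to\infty$.

Since $\|\eta^a(t)\|=\|\gamma_a\psi(t)\|$, Theorem 2 follows from (5.1), (5.5), (5.6) and Step 3. ∎

## 6. Proof of Theorem 3

From now on, $\chi\in\mathcal S_+$. We first prove a discrete-time version of the Kato–Yajima smoothing estimate [12], in dual form.

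**Lemma 7.** For every real $s$-periodic sequence $(\theta_j)$,
$$\big\|\mathcal D\big(\tau^2e^{i\theta_j\Delta}\omega_ag_j\big)_j\big\|\lesssim\tau\sqrt T\,(1+Z\sqrt T)\max_j\|g_j\|.$$

*Proof.* **The free flow.** We claim that on $\mathbb R^3$,
$$\sum_{m\in\mathbb Z}\|(1+|y|)^{-1}e^{im\Delta}u\|^2\lesssim\|u\|^2.\tag{6.1}$$
By duality it suffices to show, for finitely many Schwartz functions $F_m$, that
$$\Big\|\sum_me^{-im\Delta}F_m\Big\|^2\lesssim\sum_m\|(1+|y|)F_m\|^2.$$
Put $\Phi_\theta(\xi)=\sum_me^{im\theta}\widehat F_m(\xi)$ and $\Gamma_\theta(r^2)=r\int_{\mathbb S^2}|\Phi_\theta(re)|^2de$. The left side equals
$$\int|\Phi_{|\xi|^2}(\xi)|^2d\xi=\frac12\int_0^{2\pi}\sum_{\ell\ge0}\Gamma_\theta(\theta+2\pi\ell)\,d\theta.$$
Compare each value of $\Gamma_\theta$ with its mean over the following interval of length $2\pi$:
$$\sum_{\ell\ge0}\Gamma_\theta(\theta+2\pi\ell)\le\int_0^\infty\Big(\frac{\Gamma_\theta}{2\pi}+|\Gamma_\theta'|\Big)d\lambda\le\frac{\|\Phi_\theta\|^2}{\pi}+\Big\|\frac{\Phi_\theta}{|\xi|}\Big\|^2+2\Big\|\frac{\Phi_\theta}{|\xi|}\Big\|\,\|\nabla\Phi_\theta\|.$$
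By Hardy's inequality this is $O(\|\Phi_\theta\|_{H^1}^2)$. Parseval's identity in $\theta$ proves the claim.

Rescale (6.1), use that the flow in $z_a$ commutes with $\omega_a$, and split $j$ into residue classes modulo $s$. This gives, uniformly in $(\theta_j)$,
$$\tau\sum_j\|\omega_ae^{i(t_j+\theta_j)\Delta}u\|^2\lesssim\|u\|^2.\tag{6.2}$$

**The product formula.** Let $u_{j+1}=U_jW_ju_j$ with $\|u_0\|=1$. On a block $j_0\le j<j_0+L$, let $X$ be the supremum of
$$\Big(\tau\sum_{j}\|\omega_ae^{i\theta_j\Delta}u_j\|^2\Big)^{1/2}$$
over $a$ and over all $s$-periodic $(\theta_j)$. It is finite because $\omega\le1/h$.

We have
$$u_j=e^{i(t_j-t_{j_0})\Delta}u_{j_0}+\sum_{j_0\le k<j}e^{i(t_j-t_k)\Delta}(W_k-1)u_k,$$
and $|W_k-1|\lesssim\tau\sum_b|c_b|\omega_b$ by (2.3). So (6.2), Minkowski's inequality and Cauchy–Schwarz give
$$X\le C_1+C_1Z\sqrt{(L-1)\tau}\;X.$$
We may assume $Z>0$. Take the largest $L\ge1$ with $C_1Z\sqrt{(L-1)\tau}\le\frac12$. Then $X\le2C_1$ and $L\tau\gtrsim Z^{-2}$. Summing over $O(1+Z^2T)$ blocks,
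$$\tau\sum_{j=1}^J\|\omega_ae^{i\theta_j\Delta}u_j\|^2\lesssim1+Z^2T.\tag{6.3}$$

Finally, the definition of $\mathcal D$ gives
$$\langle\mathcal Df,u_J\rangle=\sum_j\langle f_j,U_j^{-1}u_{j+1}\rangle,$$
and $u_J$ is an arbitrary unit vector. The lemma follows from (6.3) and Cauchy–Schwarz. ∎

**Summation by parts.** By (3.2) and Lemmas 4 and 7, it remains to bound $\mathcal D(q_j^h(y_a)\psi_j)_j$.

Since $\kappa=0$, (5.4) shows that $\mu$ vanishes at $0,2\pi,4\pi,\dots$. Define the $s$-periodic sequence
$$\nu_j(\lambda)=\frac{i}{1-e^{i\lambda}}\sum_{k=j}^{j+s-1}e^{i(\sigma_k-\sigma_j)\lambda}\mu_k(\lambda).$$
At $\lambda=2\pi\ell$ the sum equals $e^{-i\sigma_j\lambda}\mu(\lambda)=0$. The denominator is periodic with simple zeros. Taylor's formula near each zero therefore shows that $\nu_j\in\mathcal S_+$. Moreover,
$$\nu_j-e^{i\beta_j\lambda}\nu_{j+1}=i\mu_j.$$

Let $P_j=\tau\,\nu_j(-\tau\Delta)v$, regarded as a function of $y_a$, and put $\zeta_j=-i\beta_j\tau$. Then
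$$q_j^h=P_j-e^{\zeta_j\Delta}P_{j+1}.$$
By (2.3), uniformly for $0\le\theta\le1$,
$$|e^{\theta\zeta_j\Delta}P_{j+1}|\lesssim\tau\omega_a,\qquad|\nabla e^{\theta\zeta_j\Delta}P_{j+1}|\lesssim\tau\omega_av(y_a).\tag{6.4}$$

Apply the product rule (2.4) to $U_j^{-1}(P_{j+1}\psi_{j+1})$. We obtain
$$\begin{aligned}
q_j^h\psi_j={}&\big[W_jP_j\psi_j-U_j^{-1}(P_{j+1}\psi_{j+1})\big]\\
&+P_j(1-W_j)\psi_j+(e^{\zeta_j\Delta}P_{j+1})\,(U_j^{-1}\psi_{j+1}-\psi_j)\\
&+2\zeta_j\int_0^1e^{(1-\theta)\zeta_j\Delta}\big(\nabla e^{\theta\zeta_j\Delta}P_{j+1}\cdot\nabla_{y_a}e^{\theta\zeta_j\Delta}\psi_{j+1}\big)\,d\theta.
\end{aligned}$$

By (2.6), $\mathcal D$ maps the first line to $S^n(P_0\psi_0)-P_J\psi_J$. This has norm $O(\tau M)$ by (6.4) and (2.1).

Both $(1-W_j)\psi_j$ and $U_j^{-1}\psi_{j+1}-\psi_j$ have norm $O(\tau M)$. By (6.4), the second line therefore has the form $\tau^2\omega_ag_j$ with $\|g_j\|\lesssim M$.

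By (6.4) and (2.1), the third line is an average over $\theta$ of sequences $\tau^2e^{i\theta_j\Delta}\omega_ag_j$, with $(\theta_j)$ real and $s$-periodic and $\|g_j\|\lesssim M$.

Lemma 7 applies to the last two lines. Multiplying by $|c_a|$ and summing over the channels, we conclude that
$$\|S^n\psi_0-\psi(T)\|\lesssim\tau M\big(1+Z+Z\sqrt T(1+Z\sqrt T)\big)\lesssim(1+Z)^2(1+T)\,M\,\tau.\qquad∎$$
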